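\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb, mathtools, mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\roman*)}
\usepackage{hyperref}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\JJ}{\mathcal{J}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Terminal models of Prym quotients via Hilbert schemes]{Terminal models of Prym quotients via Hilbert schemes of points}
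\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Carini's theorem that very general K3-del Pezzo double covers of degree \(1\leq d\leq 9\) give rise to irreducible symplectic varieties of dimension \(2d+2\) with \(b_2=15+d\). One dominant rational map from a Hilbert scheme of points replaces both wall-crossing and the cohomology of moduli spaces of sheaves.
\end{abstract}

\maketitle

\section*{Introduction}

Few irreducible symplectic varieties with large second Betti number are known. Carini~\cite{Car} recently found a series of examples realising every value \(16\leq b_2\leq 24\). The purpose of this paper is to give a simpler proof of that result.

\smallskip
The construction starts from a del Pezzo surface \(T\) of degree \(d\) and a double cover \(f\colon S\to T\) branched over a smooth member of \(|-2K_T|\). Thus \(S\) is a K3 surface with an involution \(\iota\) and an ample class \(H\coloneqq -f^\ast K_T\). Semistable sheaves with Mukai vector \(\vv\coloneqq(0,H,-d)\) form a moduli space \(M\coloneqq M_\vv(S,H)\), and taking supports gives the Beauville--Mukai system \(\pi\colon M\to |H|\). The \emph{Prym involution}
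\[
  \tau\colon M\to M,\qquad \mathscr{F}\mapsto \mathcal{E}xt^1(\iota^\ast\mathscr{F},\OO_S(-H)),
\]
preserves the symplectic form. We prove the following; see Theorem~\ref{thm:main}.

\begin{thmx}[{Carini~\cite[Thm.\@ 5.2]{Car}}]\label{thm:A}
  Suppose that \(f\colon S\to T\) is very general, with \(1\leq d\leq 9\). Then \(X\coloneqq M/\langle\tau\rangle\) has exactly one \(\QQ\)-factorial terminalisation \(\widetilde X\to X\). The variety \(\widetilde X\) is irreducible symplectic, with
  \[
    \dim\widetilde X=2d+2,\qquad b_2(\widetilde X)=15+d,\qquad \rho(\widetilde X)=3,
  \]
  and \(\pi\) induces a Lagrangian fibration \(\widetilde X\to |H|/\langle\iota\rangle\cong\PP(1^{d+1},2)\).
\end{thmx}

We also recover the \(2^{2d+2}\) isolated singular points of \(\widetilde X\) found in~\cite{Car}, and the isomorphism between the rational transcendental Hodge structures of \(\widetilde X\) and \(S\).

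\subsection*{Two features of the proof}

First, the Hilbert scheme \(S^{[g]}\), with \(g\coloneqq d+1\), dominates \(M\). A general subscheme \(\xi\subset S\) of length \(g\) lies on a unique curve \(C\in|H|\), and we send it to the degree-zero line bundle \(\OO_C((2g-2)\xi)\otimes\omega_C^{-g}\). This map does three jobs. It shows that \(\widetilde X\) is irreducible symplectic, it identifies the transcendental part of \(H^2(\widetilde X,\QQ)\), and it bounds the rank of the Weil divisor class group of \(X\) by \(2\). As \(X\) has two evident Cartier classes, this bound gives \(\QQ\)-factoriality and \(\rho(X)=2\) together.

\smallskip
Second, Lagrangian fibrations are equidimensional. Questions about divisors on \(M\) or \(\widetilde X\) can therefore be settled after removing a subset of codimension \(2\) from the base. All singular points of \(M\) lie over such a subset, so we never need to describe them.

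\subsection*{Relation to previous work}

The proof in~\cite{Car} classifies the splittings of \(-K_T\), deduces the minimal polystable strata of \(M\), and compares \(M\) with the moduli spaces for nearby generic polarisations. It then uses the structure theory of those spaces, including the non-primitive case~\cite{PR}: fundamental groups of smooth loci, factoriality, the Mukai morphism and its behaviour under duality. The plane, the quadric, degree one and the remaining blow-ups are treated separately. None of these steps is needed here. Nor do we use, or reprove, the second theorem of~\cite{Car}, that \(\tau\) acts trivially on \(H^2(M,\mathbb{Z})\) for \(d\geq2\). That theorem concerns which anti-invariant divisor classes on \(M\) are \(\QQ\)-Cartier, and such classes disappear in the quotient in any case.

We share with~\cite{Car} the foundational input that makes the statement meaningful: \(M\) is a symplectic variety and \(\tau\) is a symplectic involution~\cite{ASF,BCGPSV}. We also keep several of Carini's observations, with proofs included. These are that non-integral members of \(|H|\) come from \(T\), that an ample class and the fibration class give \(\rho\geq2\), and the local form of the quotient singularities. The anti-invariance of the classes coming from \(H^\perp\subset\Pic(S)\) also appears in~\cite{Car}, where it is obtained from the Mukai morphism.

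The birational map between \(S^{[g]}\) and the relative Jacobian of degree \(g\) is classical~\cite[Prop.\@ 1.3]{Bea99}. Dominant rational maps are used to bound holomorphic forms in~\cite{ASF,PR,BCGPSV}, where the fundamental group is handled by a separate computation. In Proposition~\ref{prop:domination}, terminality makes that computation unnecessary; the argument is a standard use of the ramification formula, compare~\cite[Thm.\@ 3.3]{LP}. Our count of divisor classes is of Shioda--Tate type~\cite{Ogu}, and such a count is used for the second Betti number of a different fibration in~\cite{OG10}. Working in codimension one on the base is the point of view of~\cite{Sac,LLX}.

\subsection*{Outline}
Section~\ref{sec:symplectic} states the general results we quote and proves a criterion for irreducibility. Section~\ref{sec:BM} constructs the map from the Hilbert scheme. Section~\ref{sec:prym} studies the fixed points and invariant divisor classes of \(\tau\), and Section~\ref{sec:quotient} proves Theorem~\ref{thm:A}.

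\subsection*{Notation and conventions}
Varieties are integral and defined over \(\CC\). We write \(\Cl\) for the Weil divisor class group, and a subscript \(\QQ\) means tensoring with \(\QQ\).

Let \(Y\) have canonical singularities. A \emph{terminalisation} of \(Y\) is a projective crepant birational morphism from a terminal variety. A \emph{crepant divisor} is an exceptional prime divisor over \(Y\) of discrepancy zero, regarded as a valuation. Crepant morphisms preserve discrepancies, so the exceptional prime divisors of any terminalisation are exactly the crepant divisors.

\section{Symplectic varieties}\label{sec:symplectic}

We fix terminology, list the general theorems to be used, and show what can be deduced from a dominant rational map with hyper-K\"ahler source.

\begin{definition}[\cite{Bea00,GKP}]
  A normal variety \(Y\) is \emph{symplectic} if \(Y^{\mathrm{reg}}\) carries a symplectic form \(\omega\) that extends regularly to a resolution. A projective symplectic variety is \emph{irreducible symplectic} if, for each finite quasi-\'etale cover \(Y_1\to Y\) by a normal variety, the pull-back of \(\omega\) generates the algebra \(\bigoplus_p H^0(Y_1^{\mathrm{reg}},\Omega^p)\). A \emph{Lagrangian fibration} is a surjective morphism with connected fibres onto a normal projective variety, whose general fibre is Lagrangian.
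\end{definition}

\begin{theorem}\label{thm:general}
  Let \((Y,\omega)\) be a projective symplectic variety of dimension \(2n\).
  \begin{enumerate}
    \item \textnormal{\cite[Prop.\@ 1.3, 2.4]{Bea00}} The singularities of \(Y\) are rational Gorenstein, hence canonical. The quotient of \(Y\) by a finite group preserving \(\omega\) is symplectic.
    \item \textnormal{\cite[Cor.\@ 1.4.3]{BCHM}} There is a \(\QQ\)-factorial terminalisation of \(Y\).
    \item \textnormal{\cite[Thm.\@ 8]{Sch}} For a projective resolution \(Y'\to Y\), pull-back embeds \(H^2(Y,\QQ)\) as a Hodge substructure of \(H^2(Y',\QQ)\) with the same \((2,0)\)-part.
    \item \textnormal{\cite{Mat}, \cite[Thm.\@ 17]{Sch}} Every fibre of a Lagrangian fibration on \(Y\) has pure dimension \(n\).
  \end{enumerate}
\end{theorem}

A terminalisation of \(Y\) is again symplectic, since by crepancy the pull-back of \(\omega^n\) has no zeros.

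Let \(T(Y)_\QQ\subset H^2(Y,\QQ)\) be the smallest rational Hodge substructure whose complexification contains \(H^{2,0}\). By~(iii), \(H^2(Y,\QQ)\) is polarisable, so it is the direct sum of \(T(Y)_\QQ\) and the space of Hodge classes. The latter is \(\NS(Y)_\QQ\), by the exponential sequence and the equality \(H^2(Y,\OO_Y)=H^2(Y',\OO_{Y'})\) for rational singularities. Hence
\begin{equation}\label{eq:b2}
  b_2(Y)=\dim T(Y)_\QQ+\rho(Y).
\end{equation}

Recall that a hyper-K\"ahler manifold is simply connected and that its holomorphic forms are the polynomials in its symplectic form~\cite{Bea83}.

\begin{proposition}\label{prop:domination}
  Let \(\psi\colon Z\dashrightarrow Y\) be a dominant rational map from a projective hyper-K\"ahler manifold to a projective symplectic variety, both of dimension \(2n\).
  \begin{enumerate}
    \item There is an isomorphism of Hodge structures \(T(Y)_\QQ\cong T(Z)_\QQ\).
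    \item If \(Y\) is terminal, then it is irreducible symplectic.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Choose a projective resolution \(\nu\colon Y'\to Y\) such that \(\nu^{-1}(Y^{\mathrm{sing}})\) is a divisor. Let \(\omega'\) be the extension of \(\omega\) to \(Y'\), and set \(\psi'\coloneqq\nu^{-1}\circ\psi\).

  For (i), resolve the indeterminacy of \(\psi'\) by a birational morphism \(Z'\to Z\), with \(Z'\) smooth and projective. Pull-back embeds both \(H^2(Y,\QQ)\) and \(H^2(Z,\QQ)\) as Hodge substructures of \(H^2(Z',\QQ)\). Both complexifications contain \(H^{2,0}(Z')\), because this space is a line. By minimality, \(T(Y)_\QQ=T(Z')_\QQ=T(Z)_\QQ\).

  For (ii), let \(Z^\circ\subset Z\) be the domain of definition of \(\psi'\). Its complement has codimension at least \(2\). Thus \(Z^\circ\) is simply connected, and holomorphic forms on \(Z^\circ\) extend to \(Z\). The pull-back of \((\omega')^n\) is then a non-zero section of the trivial bundle \(K_Z\), so it vanishes nowhere. On the other hand, \((\omega')^n\) vanishes along every \(\nu\)-exceptional divisor, because \(Y\) is terminal. Therefore \(\psi'(Z^\circ)\) misses these divisors, that is,
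  \[
    \psi(Z^\circ)\subset Y^{\mathrm{reg}}.
  \]
  Let \(Y_1\to Y\) be a finite quasi-\'etale cover. It is \'etale over \(Y^{\mathrm{reg}}\) by purity of the branch locus. As \(Z^\circ\) is simply connected, \(\psi\) lifts to a dominant morphism \(Z^\circ\to Y_1^{\mathrm{reg}}\). This gives injections
  \[
    H^0(Y_1^{\mathrm{reg}},\Omega^p)\hookrightarrow H^0(Z^\circ,\Omega^p)=H^0(Z,\Omega^p),\qquad 0\leq p\leq 2n.
  \]
  The last space is zero for \(p\) odd and a line for \(p\) even. Since the pull-backs of \(1,\omega,\dots,\omega^n\) are non-zero, they span all forms on \(Y_1^{\mathrm{reg}}\).
\end{proof}

\section{Beauville--Mukai systems and Hilbert schemes}\label{sec:BM}

In this section we locate the non-integral curves in \(|H|\), and compare the part of \(M\) lying over smooth curves with a Hilbert scheme of points.

\subsection{The linear system}
From now on \(f\colon S\to T\) is as in Theorem~\ref{thm:A}. The only property of a very general cover that we use is the standard one, \(\Pic(S)=f^\ast\Pic(T)\). In particular, \(\iota\) acts trivially on \(\Pic(S)\). Set
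\[
  g\coloneqq d+1\geq 2,\qquad r\coloneqq\rho(S)=10-d.
\]
The ramification curve \(R\) is a smooth member of \(|H|\) of genus \(g\). The system \(|H|\cong\PP^g\) cuts out the complete canonical system on \(R\), so it is base-point-free.

From \(f_\ast\OO_S=\OO_T\oplus\omega_T\) we get, for \(D\in\Pic(T)\), the decomposition into \(\iota\)-eigenspaces
\begin{equation}\label{eq:sections}
  H^0(S,f^\ast D)\cong H^0(T,D)\oplus H^0(T,D+K_T).
\end{equation}
Taking \(D=-K_T\) shows that the fixed locus of \(\iota\) on \(|H|\) is the disjoint union of the hyperplane \(\Lambda\coloneqq f^\ast|-K_T|\) and the point \([R]\). It also shows that
\[
  Q\coloneqq |H|/\langle\iota\rangle\cong\Proj\CC[x_0,\dots,x_d,y^2]=\PP(1^{d+1},2),
\]
and that \([R]\) maps to the singular point of \(Q\). Let \(U\subset|H|\) be the open set of smooth curves, and put \(\Delta\coloneqq\Lambda\setminus U\).

\begin{lemma}\label{lem:linear-system}
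  The closed set \(\Delta\) has codimension at least \(2\) in \(|H|\), and it contains all non-integral members of \(|H|\).
\end{lemma}

\begin{proof}
  The base scheme of \(|-K_T|\) is empty or, when \(d=1\), one reduced point. Such a point is not on the branch curve, since \(\Lambda\) and \([R]\) span the base-point-free system \(|H|\). So the base scheme of \(\Lambda\) is finite and reduced, and Bertini's theorem gives \(\Lambda\cap U\neq\varnothing\). This proves the first claim.

  Suppose \(C_1+C_2\in|H|\), with \(C_1,C_2\) effective and non-zero. Write \(C_i\sim f^\ast D_i\), so that \(D_1+D_2=-K_T\) and \(-K_T\cdot D_i>0\). Then \(D_1+K_T=-D_2\) has negative anticanonical degree and has no sections. By~\eqref{eq:sections}, the curve \(C_1\) is a pull-back from \(T\), and likewise \(C_2\). Thus \(C_1+C_2\in\Lambda\). This curve is connected and non-integral, so it is not smooth.
\end{proof}

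\subsection{The map from the Hilbert scheme}
Let \(\JJ^k\to U\) be the relative Picard scheme of degree \(k\) of the universal curve over \(U\). It is a smooth variety of dimension \(2g\), on which \(\iota\) acts by \((C,L)\mapsto(\iota(C),\iota^\ast L)\). We use the following known facts about \(M\).

\begin{theorem}\label{thm:M}
  \leavevmode
  \begin{enumerate}
    \item \textnormal{\cite{Muk,Bea91}, \cite[\S2.2.1, Prop.\@ 3.5]{BCGPSV}} The space \(M\) is a projective symplectic variety of dimension \(2g\), the morphism \(\pi\) is a Lagrangian fibration, and \(\pi^{-1}(U)=\JJ^0\).
    \item \textnormal{\cite{Muk,AIK}} If \(C\in|H|\) is integral, then \(M\) is smooth along \(\pi^{-1}(C)\). This fibre is the compactified Jacobian of \(C\), and is irreducible.
  \end{enumerate}
\end{theorem}

By~\cite[Thm.\@ 3, Prop.\@ 6]{Bea83}, the Hilbert scheme \(S^{[g]}\) is a projective hyper-K\"ahler manifold of dimension \(2g\), and there is a natural decomposition of Hodge structures
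\begin{equation}\label{eq:hilbert}
  H^2(S^{[g]},\QQ)=H^2(S,\QQ)\oplus\QQ e,
\end{equation}
where \(e\) is the class of the divisor of non-reduced subschemes. So \(\Pic(S^{[g]})_\QQ\) has dimension \(r+1\), and \(\iota\) acts trivially on it.

\begin{lemma}\label{lem:hilbert}
  Let \(V\subset\JJ^g\) be the open set of pairs \((C,L)\) with \(H^1(C,L)=0\). Its complement has codimension \(2\), and there are \(\iota\)-equivariant morphisms
  \[
    j\colon V\hookrightarrow S^{[g]},\qquad m\colon\JJ^g\to\JJ^0,
  \]
  where \(j\) is an open immersion and \(m\) is a finite \'etale cover over \(U\). In particular, \(m\circ j^{-1}\colon S^{[g]}\dashrightarrow M\) is dominant.
\end{lemma}

\begin{proof}
  A line bundle of degree \(g\) on \(C\) has \(H^1\neq0\) exactly when it is \(\omega_C(-D)\) for an effective divisor \(D\) of degree \(g-2\). Such bundles have codimension \(2\) in \(\Pic^g(C)\).

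  For \((C,L)\in V\), the system \(|L|\) consists of a single divisor \(\xi\). The relative Abel--Jacobi map is an isomorphism over \(V\), so \(j(C,L)\coloneqq\xi\) defines a morphism. In the exact sequence
  \[
    0\to\OO_S\to\mathscr{I}_\xi(H)\to\omega_C(-\xi)\to0,
  \]
  the last term has no sections by Serre duality. Hence \(C\) is the only member of \(|H|\) containing \(\xi\), and \(\xi\) determines both \(C\) and \(L=\OO_C(\xi)\). So \(j\) is an injective morphism of smooth complex varieties of equal dimension, hence an open immersion.

  Finally, set \(m(C,L)\coloneqq(C,L^{2g-2}\otimes\omega_C^{-g})\). \'Etale locally on \(U\), this is multiplication by \(2g-2\) followed by a translation. Both \(j\) and \(m\) commute with \(\iota\) by construction.
\end{proof}

\section{The Prym involution}\label{sec:prym}

This section determines the fixed locus of \(\tau\) over \(|H|\setminus\Delta\), and bounds the space of \(\tau\)-invariant Weil divisor classes.

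\subsection{The fixed locus}
The functor \(\mathcal{E}xt^1(-,\OO_S(-H))\) is an exact duality on pure one-dimensional sheaves. It preserves Fitting supports and changes the slope \(\mu=\chi/(c_1\cdot H)\) into \(-1-\mu\). Since \(\vv\) has slope \(-\frac12\), it acts on \(M\). This action and that of \(\iota^\ast\) are commuting anti-symplectic involutions~\cite[Lemma 3.6, Prop.\@ 3.11]{ASF}, \cite[\S2.2.2]{BCGPSV}. Their composition \(\tau\), which goes back to~\cite{MT}, is therefore a symplectic involution with \(\pi\circ\tau=\iota\circ\pi\). As the normal bundle of \(C\in U\) is \(\OO_C(H)\), the duality inverts line bundles on \(C\). Hence
\begin{equation}\label{eq:tau}
  \tau|_{\JJ^0}=\iota\circ[-1].
\end{equation}

\begin{proposition}\label{prop:fixed}
  The open set \(M^\circ\coloneqq\pi^{-1}(|H|\setminus\Delta)\) is smooth. The fixed locus of \(\tau\) on \(M^\circ\) consists of a smooth irreducible subvariety \(P\) of codimension \(2\), lying over \(\Lambda\), and \(2^{2g}\) points lying over \([R]\).
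\end{proposition}

\begin{proof}
  Smoothness follows from Lemma~\ref{lem:linear-system} and Theorem~\ref{thm:M}(ii). The fixed locus is smooth and lies over \(U^\iota=(\Lambda\cap U)\sqcup\{[R]\}\). Its projection to \(U^\iota\) is proper. It is also smooth, because the differential of \(\JJ^0\to U\) remains surjective after taking invariants.

  Since \(\iota\) is the identity on \(R\), the fixed points over \([R]\) are the \(2^{2g}\) points of \(\Pic^0(R)[2]\), by~\eqref{eq:tau}.

  A curve \(C\in\Lambda\cap U\) is a double cover of a smooth genus-one curve \(C/\iota\in|-K_T|\), ramified at \(C\cdot R=2d>0\) points. The fixed locus in \(\Pic^0(C)\) is the kernel of \(1+\iota^\ast=f^\ast\circ\Nm\). For a ramified double cover, \(f^\ast\) is injective and the kernel of its dual \(\Nm\) is connected~\cite[\S3]{Mum}. The fixed locus in \(\Pic^0(C)\) is thus an abelian variety of dimension \(g-1\). So the fixed locus \(P\) over \(\Lambda\cap U\) is smooth and connected, of dimension \(2g-2\).
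\end{proof}

\subsection{Induced action on divisor classes}

\begin{proposition}\label{prop:class-group}
  We have \(\dim\Cl(M)_\QQ^\tau\leq2\).
\end{proposition}

\begin{proof}
  Let \(W\coloneqq U\setminus\Lambda\), an \(\iota\)-invariant open set, and denote restriction over \(W\) by a subscript. Put \(J\coloneqq\JJ^0_W\subset M\).

  \smallskip
  \emph{Step 1: the kernel of \(\Cl(M)_\QQ\to\Pic(J)_\QQ\) is spanned by \(\pi^\ast\OO(1)\).}
  The kernel is spanned by the prime divisors \(D\subset M\setminus J\). By Theorem~\ref{thm:general}(iv), the image of such a divisor is a hypersurface \(\Gamma\subset|H|\), and each component of the divisor \(\pi^\ast\Gamma\) dominates \(\Gamma\) with \(g\)-dimensional fibres. A general point of \(\Gamma\) lies outside \(\Delta\), so the fibre of \(\pi\) over it is irreducible. Hence \(D\) is the only component of \(\pi^\ast\Gamma\), and its class is a rational multiple of \(\pi^\ast\OO(1)\).

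  \smallskip
  \emph{Step 2: \(\dim\Pic(J)_\QQ\leq r\), and \(\iota\) acts trivially on \(\Pic(J)_\QQ\).}
  Lemma~\ref{lem:hilbert} gives \(\iota\)-equivariant maps
  \[
    \Pic(J)_\QQ\xrightarrow{\ m^\ast\ }\Pic(\JJ^g_W)_\QQ=\Pic(V_W)_\QQ\xleftarrow{\ j^\ast\ }\Pic(S^{[g]})_\QQ.
  \]
  Here \(m^\ast\) is injective because \(m\) is a finite cover, and \(j^\ast\) is surjective because \(j\) is an open immersion into a smooth variety. Moreover, \(j^\ast\) is not injective: it kills the closure of \(j(V|_{\Lambda\cap U})\), a non-zero effective divisor on the projective variety \(S^{[g]}\). Both assertions now follow from~\eqref{eq:hilbert}.

  \smallskip
  \emph{Step 3: the \((-1)\)-eigenspace of \([-1]^\ast\) on \(\Pic(J)_\QQ\) has dimension at least \(r-1\).}
  The principal polarisation identifies the abelian scheme \(J\to W\) with its dual. Its group of sections \(J(W)\) thus becomes the subgroup of \(\Pic(J)\) of line bundles that are trivial on the zero section and algebraically trivial on the fibres. On this subgroup \([-1]^\ast\) acts as \(-1\). The lattice \(H^\perp\subset\Pic(S)\) has rank \(r-1\), so it suffices to show that the homomorphism
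  \[
    H^\perp\to J(W),\qquad N\mapsto(C\mapsto N|_C),
  \]
  is injective. Let \(N\) be in its kernel. By Lemma~\ref{lem:linear-system}, all members of a general pencil in \(|H|\) are integral. On the blow-up of the base points of the pencil, \(N\) is trivial on the general fibre, hence linearly equivalent to a combination of fibres. Pushing forward to \(S\) gives \(N=kH\) for some integer \(k\), and \(N\cdot H=0\) forces \(k=0\).

  \smallskip
  By~\eqref{eq:tau} and Step 2, \(\tau^\ast=[-1]^\ast\) on \(\Pic(J)_\QQ\). Steps 2 and 3 then give \(\dim\Pic(J)_\QQ^\tau\leq r-(r-1)=1\), and Step 1 concludes the proof.
\end{proof}

\section{The quotient and its terminal model}\label{sec:quotient}

We now assemble the proof of Theorem~\ref{thm:A}. Let \(q\colon M\to X\) be the quotient map, and let \(\bar\pi\colon X\to Q\cong\PP(1^{d+1},2)\) be the morphism induced by \(\pi\).

\subsection{Divisors on the quotient}

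\begin{proposition}\label{prop:X}
  The variety \(X\) is projective, symplectic and \(\QQ\)-factorial, with \(\rho(X)=\dim\Cl(X)_\QQ=2\). The morphism \(\bar\pi\) is a Lagrangian fibration whose general fibre lies in \(X^{\mathrm{reg}}\).
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:general}(i), \(X\) is a projective symplectic variety. The fibres of \(\bar\pi\) are images of fibres of \(\pi\), so they are connected. If \(C\in U\) and \(\iota(C)\neq C\), then \(q\) is \'etale along \(\pi^{-1}(C)\) and maps it isomorphically onto a fibre of \(\bar\pi\). This proves the claims about \(\bar\pi\).

  Since \(q_\ast q^\ast=2\), the map \(q^\ast\colon\Cl(X)_\QQ\to\Cl(M)_\QQ^\tau\) is injective. So \(\dim\Cl(X)_\QQ\leq2\) by Proposition~\ref{prop:class-group}. An ample class on \(X\) and the pull-back of an ample class on \(Q\) are numerically independent, because the latter is numerically non-zero but trivial on fibres. These two Cartier classes therefore form a basis of \(\Cl(X)_\QQ\). Thus every Weil divisor has a Cartier multiple, and \(\rho(X)=2\).
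\end{proof}

\subsection{The terminal model}
The next statement contains Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
  Up to isomorphism over \(X\), there is exactly one \(\QQ\)-factorial terminalisation \(\phi\colon\widetilde X\to X\). The variety \(\widetilde X\) is irreducible symplectic of dimension \(2d+2\), and
  \[
    \rho(\widetilde X)=3,\qquad T(\widetilde X)_\QQ\cong T(S)_\QQ,\qquad b_2(\widetilde X)=15+d.
  \]
  The morphism \(\bar\pi\circ\phi\colon\widetilde X\to\PP(1^{d+1},2)\) is a Lagrangian fibration. Its fibre over the singular point of the base contains \(2^{2d+2}\) isolated singular points of \(\widetilde X\).
\end{theorem}

\begin{proof}
  Let \(\phi\colon\widetilde X\to X\) be any \(\QQ\)-factorial terminalisation; one exists by Theorem~\ref{thm:general}(ii). Then \(\widetilde X\) is a projective symplectic variety of dimension \(2g=2d+2\). As \(X\) is \(\QQ\)-factorial, there is an effective \(\phi\)-exceptional divisor \(F\) such that \(-F\) is \(\phi\)-ample~\cite[Lemma 2.62]{KM}. Thus \(\phi\) is an isomorphism away from \(\phi(F)\), and in particular over every terminal open subset of \(X\). Since \(\phi\) has connected fibres, Proposition~\ref{prop:X} shows that \(\bar\pi\circ\phi\) is a Lagrangian fibration.

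  \smallskip
  \emph{The exceptional divisor.}
  Let \(X^\circ\coloneqq q(M^\circ)\). Linearising \(\tau\) at the fixed points in Proposition~\ref{prop:fixed}, we see that the singularities of \(X^\circ\) are analytically
  \[
    \CC^{2g-2}\times(\CC^2/\{\pm1\})\ \text{ along } q(P),\qquad \CC^{2g}/\{\pm1\}\ \text{ at } 2^{2g} \text{ points}.
  \]
  The isolated points are terminal, since blowing one up resolves it with discrepancy \(g-1>0\). They therefore persist in \(\widetilde X\), which proves the last assertion. The blow-up of \(X^\circ\) along \(q(P)\) is a terminalisation, and its exceptional divisor is a \(\PP^1\)-bundle over the irreducible variety \(q(P)\). So there is exactly one crepant divisor over \(X^\circ\).

  The complement of \(\phi^{-1}(X^\circ)\) in \(\widetilde X\) lies over the image of \(\Delta\) in \(Q\). By Lemma~\ref{lem:linear-system} and Theorem~\ref{thm:general}(iv) applied to \(\bar\pi\circ\phi\), it has codimension at least \(2\). Hence \(\phi\) has exactly one exceptional prime divisor \(E\), and \(E\) is the only crepant divisor over \(X\).

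  \smallskip
  \emph{Uniqueness and Picard number.}
  The divisor \(F\) is a positive multiple of \(E\), so \(-E\) is \(\phi\)-ample and
  \[
    \widetilde X\cong\Proj_X\bigoplus_{k\geq0}\phi_\ast\OO_{\widetilde X}(-kE).
  \]
  The \(k\)-th summand is the ideal sheaf of functions on \(X\) vanishing to order at least \(k\) along \(E\). It depends only on the valuation defined by \(E\), which proves uniqueness. Moreover, \(\Cl(\widetilde X)_\QQ\) is spanned by \(\phi^\ast\Cl(X)_\QQ\) and \(E\). The first has degree zero on contracted curves, while \(E\) has negative degree. So \(\rho(\widetilde X)=\rho(X)+1=3\).

  \smallskip
  \emph{Irreducibility and second Betti number.}
  Lemma~\ref{lem:hilbert} gives a dominant rational map \(S^{[g]}\dashrightarrow M\to X\dashrightarrow\widetilde X\). By Proposition~\ref{prop:domination} and~\eqref{eq:hilbert}, the terminal variety \(\widetilde X\) is irreducible symplectic and \(T(\widetilde X)_\QQ\cong T(S)_\QQ\). This Hodge structure has dimension \(22-r=12+d\), so~\eqref{eq:b2} gives
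  \[
    b_2(\widetilde X)=(12+d)+3=15+d.\qedhere
  \]
\end{proof}

\end{document}
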